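\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Qa}{\overline{\mathbb{Q}}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

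\title{On the sparsity of non-trivial multiplicities\\ for the clamped round plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mangoubi and Rosenblatt proved that an eigenfunction of the clamped round plate is a sum of at most two separated ones, and conjectured that one always suffices. We prove that one suffices outside a very thin set of eigenvalues. In every dimension, among the roughly $\Lambda^{1/2}$ distinct eigenvalues below~$\Lambda$, at most $C_\eps\Lambda^\eps$ have non-trivial multiplicity. The proof places the WKB expansions of Bessel functions in a valued field where they converge. Too many exceptions would produce an algebraic curve over this field, which we rule out by differential algebra and by the theorems of Baker and Siegel--Shidlovskii. The full conjecture remains open.
\end{abstract}

\section{Introduction and background}
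\subsection{The spectrum of the clamped round plate}
Let $B\subset\Rb^d$, $d\ge2$, be the unit ball, and consider the eigenvalue problem
\[
\Delta^2u=\lambda u\ \text{ in }B,\qquad u=\partial_nu=0\ \text{ on }\partial B .
\]
There is a basis of \emph{separated} eigenfunctions $R(r)Y(\phi)$, with $Y$ a spherical harmonic. The harmonics of degree~$l$ contribute the eigenvalues $\lambda=x^4$, where $x$ runs over the positive roots of the cross product
\[
W_m=I_m'J_m-I_mJ_m'=I_{m+1}J_m+I_mJ_{m+1},\qquad m=l+\tfrac d2-1 .
\]
An eigenvalue has \emph{trivial multiplicity} if it arises from only one degree~$l$. This happens exactly when all of its eigenfunctions are separated.

For the round membrane every multiplicity is trivial, by Siegel's theorem~\cite{siegel}. For the clamped disk, Lvovsky and Mangoubi~\cite{LM} showed that an eigenvalue arises from at most three degrees. Mangoubi and Rosenblatt~\cite[Theorem 1.1]{MR} lowered this to two, in all dimensions. Their \emph{trivial multiplicity conjecture} says that the right number is one. These theorems do not limit how often two degrees meet, and they leave open the possibility that this happens for most eigenvalues.

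\subsection{Counting common roots of cross-product Bessel functions}
We prove that such meetings are extremely rare.

\begin{theorem}\label{thm:main}
Let $q\in\Nb$ and $\eps>0$. There is a constant $C(q,\eps)$ such that for all $X\ge1$ the number of triples $(m_1,m_2,x)$ with
\[
m_1,m_2\in\tfrac1q\Nb_0,\qquad m_1<m_2,\qquad 0<x\le X,\qquad W_{m_1}(x)=W_{m_2}(x)=0
\]
is at most $C(q,\eps)X^\eps$.
\end{theorem}

Both orders vary here, and their difference need not be an integer. The functions $W_m$ with $m\in\frac1q\Nb_0$ have altogether about $X^2$ roots below~$X$, and we know of no earlier bound of smaller order for the number of triples. Taking $q=2$ gives

\begin{corollary}\label{cor:spec}
For $\Lambda\ge1$, all but at most $C_\eps\Lambda^\eps$ of the distinct eigenvalues $\lambda\le\Lambda$ of the clamped round plate have trivial multiplicity. The constant does not depend on the dimension. In particular, for the disk the bound four of~\cite{MR} on the multiplicity improves to the optimal bound two, with at most $C_\eps\Lambda^\eps$ exceptions below~$\Lambda$.
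\end{corollary}

A common root satisfies $x\le C_q(1+m_2)^2$ (Lemma~\ref{lem:range}). Therefore most orders are not involved in any coincidence with a lower order.

\begin{corollary}\label{cor:orders}
For $M\ge1$ and all but $O_{q,\eps}(M^\eps)$ of the orders $m\le M$ in $\frac1q\Nb_0$, the function $W_m$ has no positive root in common with any $W_{m'}$, where $m'\in\frac1q\Nb_0$ and $m'<m$.
\end{corollary}

\subsection{Related work and the trivial multiplicity conjecture}
We do not prove the conjecture, nor that it has only finitely many exceptions, and our constants are not effective. In~\cite{MR} the conjecture is deduced from Schanuel's conjecture in odd dimensions, and from a Bessel analogue of it in even dimensions. Theorem~\ref{thm:main} is unconditional.

The closest counting result is due to Binyamini, Kiro, Kozma and Pila~\cite{BKKP}. They obtain $H^\eps$ bounds for tuples of zeros of a Bessel function of \emph{fixed} order on an algebraic variety, by combining o-minimal point counting~\cite{PW} with functional transcendence. We follow the same broad plan. However, our orders are unbounded, and we do not know an o-minimal structure which contains the relevant functions of both $m$ and~$x$. We use instead the determinant method of Bombieri and Pila~\cite{BP} over a valued field; see~\cite{BK} for point counting in rigid geometry. The use of derivations to detect algebraic relations goes back to Ax~\cite{ax}. That Bessel functions are hypertranscendental in the order is known from \cite[Example 3.2]{dreyfus} and \cite[Proposition 4.11]{HMO}; Lemma~\ref{lem:hyper} is a version of this fact.

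\subsection{Idea of proof of Theorem~\ref{thm:main}}
Away from the turning point $x=m$, the roots of $W_m$ solve $\Phi(m,x)\in\pi\Zb$ for a phase~$\Phi$ with a divergent asymptotic expansion (\S\ref{sec:phase}). Thus our triples give integer points on a three-dimensional set in four-space. If the theorem fails, we pass to Robinson's field~$\Kb$ of asymptotic numbers. There the expansions converge, and the determinant method finds an algebraic curve inside this set (\S\ref{sec:curve}).

The field $\Kb$ has many continuous derivations, and each one deforms the curve infinitesimally. Two lemmas on the Riccati equation (\S\ref{sec:riccati}) show that all these deformations are trivial (\S\ref{sec:rigid}). So the curve is essentially defined over~$\Qa$. A single integer point on it then gives an impossibly small linear form in logarithms or, near the turning point, two algebraic zeros of the Airy function (\S\ref{sec:proof}).

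\section{Cross products of Bessel functions and their phases}\label{sec:phase}
Let $m\ge0$, $x>0$ and $\vt=x\,\partial/\partial x$. The function $U=xI_m'/I_m$ satisfies
\begin{equation}\label{eq:ric}
\vt U=x^2+m^2-U^2 .
\end{equation}
Let $y$ solve Bessel's equation $\vt^2y=(m^2-x^2)y$, and put $F=(Uy-\vt y)/x$. Then $\vt(xF)=2x^2y-UxF$, so $y$ can be recovered from~$F$. One more differentiation gives
\begin{equation}\label{eq:Q}
\vt^2F+QF=0,\qquad Q=3x^2+m^2-1-2U-2U^2 .
\end{equation}
For $y=J_m$ we have $F=W_m/I_m$.

For a derivation $\delta$ write $\Sch_\delta(g)=\delta^2g/g-\frac32(\delta g/g)^2$. Suppose that the solutions of~\eqref{eq:Q} are $\mu\cdot w(\Phi)$, where $\mu$ and $\Phi$ are fixed and $w$ runs over the solutions of $w''(y)+\chi(y)w(y)=0$. The chain rule for the Schwarzian derivative then gives Kummer's equation
\begin{equation}\label{eq:kummer}
\Sch_\vt(\vt\Phi)+2\chi(\Phi)(\vt\Phi)^2=2Q .
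\end{equation}

\begin{lemma}\label{lem:roots}
Every positive root of $W_m$ satisfies $x\ge2$ and $x-m\ge cx^{1/3}$, with an absolute $c>0$. An interval of length one contains at most two positive roots.
\end{lemma}
\begin{proof}
We have $W_m>0$ up to the first zero $j_{m,1}$ of $J_m$, and it is classical that $j_{m,1}\ge2$ and $j_{m,1}\ge m+c'(1+m)^{1/3}$ \cite[ch.~XV]{watson}. The function $f=U-xJ_m'/J_m$ satisfies $\vt f=2x^2>0$ at its roots. So $W_m$ has at most one root between consecutive zeros of~$J_m$. These zeros are more than one apart, and $W_m$ does not vanish at them.
\end{proof}

Put $\sigma=\sqrt{x^2+m^2}$. Equation~\eqref{eq:ric} has a formal solution
\begin{equation}\label{eq:Uhat}
\hat U=\sigma+\sum_{j\ge1}\sigma^{1-j}u_j(x^2/\sigma^2),\qquad u_j\in\Qb[t].
\end{equation}
It is the asymptotic expansion of $U$ as $\sigma\to\infty$, uniformly in~$m$. Indeed, if $U_N$ is the sum of its first $N$ terms, then $E=U-U_N$ satisfies $\vt E+(U+U_N)E=O(\sigma^{2-N})$. Since $0\le U\le\sigma$, integration over $[x/2,x]$ gives $E=O(\sigma^{1-N})$. In formal identities, $Q$ is always formed with~$\hat U$.

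For $x>m$ put
\[
s=\sqrt{x^2-m^2},\quad \kappa=\frac{s^3}{x^2},\quad \beta=\arccos\frac mx,\quad \psi=\arctan\frac s\sigma,\quad
\cA=\Qb\Bigl[\frac mx,\frac sx,\frac\sigma x,\frac x\sigma\Bigr].
\]

\begin{proposition}[Oscillatory range]\label{prop:osc}
There are $R_j\in\cA$ such that the series
\[
\Phi^{\rm osc}=s-m\beta-\psi-\frac{3\pi}4+\sum_{j\ge1}R_j\kappa^{-j}
\]
solves~\eqref{eq:kummer} formally with $\chi=1$. At a root of $W_m$ with $\kappa$ large, the sum over $j<N$ gives a value in $\pi\Zb+O_N(\kappa^{-N})$, uniformly in~$m$.
\end{proposition}
\begin{proof}
Let $H=H^{(1)}_m$ and $E=\sqrt{2/(\pi s)}\,\me^{\mi(s-m\beta-\pi/4)}$. Debye's expansions read
\[
H\sim E\Bigl(1+\sum_{j\ge1}a_j\kappa^{-j}\Bigr),\qquad \vt H\sim\mi sE\Bigl(1+\sum_{j\ge1}b_j\kappa^{-j}\Bigr),\qquad a_j,b_j\in\cA[\mi].
\]
By Olver's error bounds \cite[ch.~10, \S\S7--8]{olver}, the relative error after $N$ terms is $O(s^{-N}+m^{2N}s^{-3N})=O(\kappa^{-N})$, uniformly in~$m$. Since $|\sigma-\mi s|^2=2x^2$ and $1/x\in\kappa^{-1}\cA$, we obtain
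\[
UH-\vt H\sim(\sigma-\mi s)E\Bigl(1+\sum_{j\ge1}c_j\kappa^{-j}\Bigr),\qquad c_j\in\cA[\mi].
\]
The real part of the left side is $xW_m/I_m$. Let $\Phi^{\rm osc}+\pi/2$ be the formal argument of the right side. After division by~$x$, this side and its conjugate are formal solutions of~\eqref{eq:Q}, which gives~\eqref{eq:kummer}.
\end{proof}

Near the turning point we use the variables $h=x^{-1/3}$ and $z=(x-m)h$.

\begin{proposition}[Transitional range]\label{prop:tr}
There are $P_j\in\Qa[z]$ such that the series
\[
\Phi^{\rm tr}=2^{1/3}z+\sum_{j\ge1}P_j(z)h^j
\]
solves~\eqref{eq:kummer} formally with $\chi(y)=y$. For each $N$ there are $C_N,\eta_N>0$ with the following property. At a large root of $W_m$ with $z\le x^{\eta_N}$, the sum over $j<N$ gives a value $a+O_N(h^N(1+z)^{C_N})$, where $a$ is the zero of $\Ai(-y)$ nearest to $2^{1/3}z$.
\end{proposition}
\begin{proof}
Let $w(y)=\Ai(-y)$. The coefficients in Olver's uniform Airy expansions of $J_m$ and $J_m'$ are analytic at the turning point, with algebraic Taylor coefficients \cite[\S10.20]{DLMF}. Re-expanding there, as in \cite[\S10.19(iii)]{DLMF}, gives
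\[
J_m(x)\sim h\bigl(A\,w(2^{1/3}z)+B\,w'(2^{1/3}z)\bigr),\qquad A,B\in\Qa[z][[h]],
\]
and the termwise derivative for~$J_m'$. Here $A$ is a non-zero constant modulo~$h$, and $B\equiv0$ modulo~$h$. The errors grow at most polynomially in~$z$. The series is a formal solution of Bessel's equation for every solution $w$ of $w''+yw=0$.

As $\hat U/x\in\sqrt2+h\Qa[z][[h]]$, the function $F=W_m/I_m$ has an expansion of the same shape. Let $A,B$ now denote its coefficients. By Taylor's formula, $w(y+t)=c_0w(y)+c_1w'(y)$, where $c_0=1+O(t^2)$ and $c_1=t+O(t^3)$ lie in $\Qb[y][[t]]$ and do not depend on~$w$. For $y=2^{1/3}z$, solve $c_1/c_0=B/A$ with $t\in h\Qa[z][[h]]$, and put $\Phi^{\rm tr}=2^{1/3}z+t$. Then $F\sim h(A/c_0)\,w(\Phi^{\rm tr})$, which gives~\eqref{eq:kummer}. Finally, for $y\ge0$ the value $|\Ai(-y)|$ is at least a constant times the distance from $y$ to the nearest zero, and the zeros near $y$ are about $(1+y)^{-1/2}$ apart.
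\end{proof}

\begin{lemma}\label{lem:range}
If $m_1<m_2$ lie in $\frac1q\Nb_0$ and $x>0$ is a root of both $W_{m_1}$ and $W_{m_2}$, then $x\le C_q(1+m_2)^2$.
\end{lemma}
\begin{proof}
For a large root $x\ge(1+m)^2$ of $W_m$, Proposition~\ref{prop:osc} with $N=2$ gives
\[
x-\frac{\pi m}2+\frac{m^2+c}{2x}+O\Bigl(\frac{(1+m)^2}{x^2}\Bigr)\in\pi\Zb
\]
with an absolute constant~$c$. Subtracting the two relations, we find that
$(m_2^2-m_1^2)/(2x)+O((1+m_2)^2/x^2)$ lies in $\frac{\pi}{2q}\Zb$. Since $m_2^2-m_1^2\ge q^{-2}$, this number lies strictly between $0$ and $\pi/(2q)$ once $x>C_q(1+m_2)^2$.
\end{proof}

\section{Two lemmas on the Riccati equation}\label{sec:riccati}
In this section $(\cL,\vt)$ is any differential field of characteristic zero, with an element $x\ne0$ such that $\vt x=x$. We write $f'=\vt f$. We use the following theorem~\cite{kolchin}: if $C$ is an algebraically closed field of constants and $m\in C\setminus(\frac12+\Zb)$, then Bessel's equation and the modified Bessel equation of order $m$ both have Galois group $\mathrm{SL}_2$ over~$C(x)$. In particular, \eqref{eq:ric} then has no solution algebraic over~$C(x)$.

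Differentiating~\eqref{eq:ric} with respect to $m$ shows that the functions $Y_j=\partial_m^jU$ satisfy
\begin{equation}\label{eq:system}
Y_0'=x^2+m^2-Y_0^2,\qquad Y_j'=-2Y_0Y_j+G_j\quad(j\ge1),
\end{equation}
where $G_1=2m$, $G_2=2-2Y_1^2$, and $G_j=-\sum_{0<i<j}\binom jiY_iY_{j-i}$ for $j\ge3$.

\begin{lemma}\label{lem:hyper}
Let $C\subset\cL$ be a field of constants, and let $m\in C$ be transcendental over~$\Qb$. Any elements $Y_0,Y_1,\dots$ of $\cL$ satisfying~\eqref{eq:system} are algebraically independent over~$C(x)$.
\end{lemma}
\begin{proof}
Regard the $Y_j$ as indeterminates, and give $\cR_j=C(x)[Y_0,\dots,Y_j]$ the derivation~\eqref{eq:system}. It suffices to show by induction that $\cR_j$ has no non-zero proper differential ideal. For $j=0$ such an ideal would give an algebraic solution of~\eqref{eq:ric}.

Let $j\ge1$, and take a non-zero element of such an ideal with least degree $e$ in~$Y_j$. The leading coefficients of the elements of degree~$e$, together with~$0$, form a differential ideal of $\cR_{j-1}$. So the ideal contains a monic $P=Y_j^e+bY_j^{e-1}+\cdots$, and $e\ge1$. The element $P'+2eY_0P$ has smaller degree, so it vanishes. Its coefficient of $Y_j^{e-1}$ shows that $B=-b/e\in\cR_{j-1}$ solves
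\begin{equation}\label{eq:B}
B'+2Y_0B=G_j .
\end{equation}

Suppose $j=1$. Comparing leading terms forces $B$ to have degree two in~$Y_0$. Eliminating its two lower coefficients, we find that its leading coefficient $a\in C(x)$ satisfies
\[
a'''-4(x^2+m^2)a'-4x^2a=4m .
\]
Let $\sum a_nx^n$ be the Laurent expansion of $a$ at~$0$. The constant term of the equation gives $a_{-2}=m\ne0$. For the least even $n$ with $a_n\ne0$ we then get $n(n^2-4m^2)=0$ with $n<0$, which is impossible.

Suppose $j\ge2$. Differentiating~\eqref{eq:B} with respect to $Y_{j-1}$, we see that $\tilde B=\partial B/\partial Y_{j-1}$ satisfies $\tilde B'=-2jY_1$. Let $Y_i$ be the last variable occurring in $\tilde B$, so $i\ge1$, and let $aY_i^k$ be the leading term. Then $a'-2kY_0a$ equals $-2j$ if $i=k=1$, and $0$ otherwise. In the second case $a$ generates a differential ideal of $\cR_{i-1}$, so $a\in C(x)$. In both cases $a$ is a non-zero element of $C(x)[Y_0]$. But then $a'-2kY_0a$ has degree $\deg a+1\ge1$ in~$Y_0$, a contradiction.
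\end{proof}

The next lemma says that two equations of the form~\eqref{eq:Q}, given in an unknown common coordinate, determine~$x$.

\begin{lemma}\label{lem:recover}
Let $m_1,m_2\in\cL$ be constants with $m_2\notin\frac12+\Zb$. Let $U_1\ne U_2$ be corresponding solutions of~\eqref{eq:ric}, and define $Q_1,Q_2$ by~\eqref{eq:Q}. If $m_1\in\frac12+\Zb$, assume that $U_1\in\Qb(x)$. Let $p\in\cL$ satisfy $p^2(Q_1-Q_2)=1$, and put $\delta=p\vt$. If a $\delta$-stable subfield $\cF\subset\cL$ contains $m_i$ and $2p^2Q_i+\Sch_\delta(p)$ for $i=1,2$, then $x$ is algebraic over~$\cF$.
\end{lemma}
\begin{proof}
The field $M=\Qb(m_1,m_2,x,U_1,U_2,p)$ is $\vt$-stable, and $M_0=M\cap\cF$ is $\delta$-stable. So $\delta$ acts on the K\"ahler differentials $\Omega=\Omega_{M/M_0}$ by $\delta(f\,\dd g)=\delta f\,\dd g+f\,\dd\delta g$. For $\omega\in\Omega$ write $\omega'=p^{-1}\delta\omega$. We must show that $v=\dd x/x$ vanishes.

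We have $\dd p=pv'$. It follows that the derivation $f\mapsto\dd f-f'v$ commutes with~$\vt$; it also kills $x$ and~$m_i$. Hence $\eta_i=\dd U_i-U_i'v$ satisfies
\[
\eta_i'=-2U_i\eta_i .
\]
From $\Sch_\delta(p)=pp''-\frac12p'^2$ we get $\dd\Sch_\delta(p)=p^2v'''$. So the hypothesis $\dd(2p^2Q_i+\Sch_\delta(p))=0$ becomes
\[
L_iv=4(1+2U_i)\eta_i,\qquad\text{where } L_i=\vt^3+4Q_i\vt+2Q_i' .
\]
A direct computation with~\eqref{eq:ric} gives $L_i(\eta_i/x^2)=-8(1+2U_i)\eta_i$. Thus
\[
L_i\omega_i=0,\qquad\omega_i=v+\frac{\eta_i}{2x^2}.
\]

We claim that $\omega_i=0$ if $m_i\notin\frac12+\Zb$. The $\vt$-stable filtration $0\subset M\eta_1\subset M\eta_1+M\eta_2\subset\Omega$ has quotients of dimension at most one. If $\omega_i\ne0$, its image in one of these quotients shows that $L_i$ has a first order right factor over~$M$. Now $L_i$ is the symmetric square of $\vt^2+Q_i$, which is equivalent over $M$ to Bessel's operator of order~$m_i$. So it suffices to check that the latter has Galois group $\mathrm{SL}_2$ over~$MC$, where $C$ is the algebraic closure of the constants of~$M$.

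Let $E$ be the Picard--Vessiot field over $C(x)$ of the two modified Bessel equations. The group of Bessel's equation over $E$ is normal in $\mathrm{SL}_2$. It contains a torus, since on formal solutions at infinity we may rescale $\me^{\mi x}$ while fixing $\me^x$ (the exponential torus \cite[ch.~3]{PS}). So it equals $\mathrm{SL}_2$. As $C(x,U_1,U_2)$ embeds in $E$ and $MC$ is algebraic over it, the claim follows.

If $m_1\notin\frac12+\Zb$, we get $\eta_1=\eta_2=-2x^2v$. Differentiation gives $(U_1-U_2)v=0$, so $v=0$. Otherwise $U_1\in\Qb(x)$, so $\eta_1=0$ and $L_1v=0$. Moreover $\omega_2=0$ gives $v'=-2(1+U_2)v$. Hence $L_1v=\Pi(U_2)v$, where $\Pi$ is a cubic polynomial over $\Qb(m_2,x)$ with leading coefficient~$-24$. Since $U_2$ is transcendental over this field, again $v=0$.
\end{proof}

\section{From many common roots to an algebraic curve}\label{sec:curve}
From now on we assume that Theorem~\ref{thm:main} is false. By dyadic decomposition there are $\eps\in(0,1)$ and $X_n\to\infty$ such that at least $X_n^\eps$ of the triples have $X_n/2<x\le X_n$.

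\subsection{The field of asymptotic numbers}
Fix a non-principal ultrafilter $\cU$ on~$\Nb$. ``Almost all $n$'' and limits in $n$ refer to~$\cU$. For a complex sequence $c=(c_n)$ with $|c_n|\le X_n^{O(1)}$ put
\[
\|c\|=\exp\lim\frac{\log|c_n|}{\log X_n}.
\]
These sequences, modulo those of norm zero, form Robinson's field~$\Kb$. We write $X$ for the class of~$(X_n)$. A non-zero class of integers has norm at least one.

The field $\Kb$ is complete and algebraically closed. As a valued field it is isomorphic to the field $\mathbf k((\rho^\Rb))$ of Hahn series, where $\mathbf k\supset\Cb$ is its residue field~\cite{TW}. Fix such an isomorphism. Let $\cD$ consist of $D_0=\rho\,\dd/\dd\rho$ and of all non-zero derivations of $\mathbf k$, applied to the coefficients. The elements of $\mathbf k$ killed by all its derivations are the algebraic numbers. Therefore:
\begin{itemize}
\item[(D1)] $\|Dc\|\le\|c\|$ for all $D\in\cD$, and the common kernel of $\cD$ is $\Qa$.
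\item[(D2)] $\|D_0c\|=\|c\|$ if $\|c\|>1$, and $\|D_0c\|<1$ if $\|c\|\le1$.
\item[(D3)] If $\|c\|\le1$ and $\|Dc\|<1$ for all $D\in\cD$, then $\|c-c_0\|<1$ for some $c_0\in\Qa$.
\end{itemize}
The elements of $\Qa\subset\Kb$ are the classes of constant algebraic sequences.

\subsection{Localization}
By Lemma~\ref{lem:roots}, each of $\log x$, $\log(x-m_1)$, $\log(x-m_2)$ ranges over an interval of length $O(\log X_n)$. Cut these intervals into pieces of length $X_n^{-\eps/4}$. For large $n$, one of the resulting boxes contains a set $Z_n$ of at least $X_n^{\eps/5}$ triples.

The norm $\|x-m_i\|$ is the same for all sequences of triples from the~$Z_n$. Call the index $i$ \emph{oscillatory} if this norm exceeds $\|X\|^{1/3}$, and \emph{transitional} if it equals $\|X\|^{1/3}$. There is no other case, by Lemma~\ref{lem:roots}. For a transitional index, the Airy zero of Proposition~\ref{prop:tr} takes only $X_n^{o(1)}$ values on~$Z_n$. We shrink $Z_n$ so that it takes one value $a_{i,n}$, and let $a_i\in\Kb$ be its class. Still $|Z_n|\to\infty$.

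Let $Z\subset\Kb^3$ be the set of classes of sequences of triples from the~$Z_n$. It is infinite by the second part of Lemma~\ref{lem:roots}. At each of its points, Lemma~\ref{lem:range} gives
\begin{equation}\label{eq:m2}
\|m_2\|>1 .
\end{equation}

Fix $(m_1^*,m_2^*,x^*)\in Z$, put $\theta=X^{-\eps/8}$, and introduce coordinates by
\[
x=x^*(1+\theta\zeta_0),\qquad x-m_i=(x^*-m_i^*)(1+\theta\zeta_i)\quad(i=1,2).
\]
On $Z$ we have $\|\zeta_j\|\le\|\theta\|<1$. Let $T=\Kb\langle\zeta_0,\zeta_1,\zeta_2\rangle$ be the Tate algebra.

Each of $x$, $x\pm m_i$ and $x^2+m_i^2$ is its central value times an element of $T$ at distance less than one from~$1$. So the binomial series defines $s,\sigma,h$ in $T$, for each index. The same property holds for
\[
\me^{\mi\beta}=\frac{m+\mi s}{x},\qquad\me^{\mi\psi}=\frac{\sigma+\mi s}{\sqrt2\,x},
\]
so the logarithmic series defines $\beta$ and $\psi$ in~$T$, starting from their central values. Elements of $\cA$ have norm at most one. For an oscillatory index $\|\kappa^{-1}\|<1$, and for a transitional index $\|h\|<1=\|z\|$.

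Consequently $U_i=\hat U(m_i,x)$ converges in~$T$. So does $\Phi_i=\Phi^{\rm osc}(m_i,x)$ or $\Phi_i=\Phi^{\rm tr}(m_i,x)$, according to the type of~$i$. These elements satisfy \eqref{eq:ric} and~\eqref{eq:kummer} exactly. The derivative $\vt\Phi_i$ is a unit, with leading term $s$ or $2^{1/3}h^{-2}$.

Put $k_i=\Phi_i/\pi$ for an oscillatory index and $k_i=\Phi_i-a_i$ for a transitional one. Letting $N\to\infty$ in Propositions \ref{prop:osc} and~\ref{prop:tr}, we see that \emph{at every point of $Z$ the values of $qm_1,qm_2,k_1,k_2$ are classes of integers}. For a transitional index, $k_i$ vanishes on~$Z$.

\subsection{The determinant argument}
\begin{proposition}\label{prop:curve}
There is a non-constant formal curve $(m_1,m_2,x)\in\Kb[[\tau]]^3$, with value in $Z$ at $\tau=0$, along which $m_1,m_2,\Phi_1,\Phi_2$ are algebraic over~$\Kb(\tau)$. For a transitional index, $\Phi_i=a_i$ along the curve.
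\end{proposition}
\begin{proof}
As $T$ is Noetherian, there is an ideal $\mathfrak p$ which is maximal among those with infinitely many zeros in~$Z$. Let $Z'$ be this set of zeros. Any $f\notin\mathfrak p$ has only finitely many zeros in~$Z'$. Hence $\mathfrak p$ is prime, it contains $k_i$ for transitional~$i$, and $r=\dim T/\mathfrak p\ge1$.

By Noether normalization \cite[\S6.1.2]{BGR}, $T/\mathfrak p$ is a finite module over $\Kb\langle w_1,\dots,w_r\rangle$, where the $w_j\in T$ have norm at most one and no constant term. So $\|w_j\|\le\|\theta\|$ on~$Z'$. Let $b_1,\dots,b_t$ generate this module. By the open mapping theorem, each $f\in T$ is congruent modulo $\mathfrak p$ to a series $\sum_{l,\alpha}c_{l,\alpha}b_lw^\alpha$ with $\|c_{l,\alpha}\|\le C\|f\|$.

Choose any $r+1$ of the functions $qm_1,qm_2,k_1,k_2$. Evaluate their $L=\binom{e+r+1}{r+1}$ monomials of degree at most $e$ at any $L$ points of~$Z'$, and expand the determinant using the series above. A non-zero term involves $L$ distinct pairs $(l,\alpha)$, so its total degree in $w$ is at least $cL^{1+1/r}$ for large~$L$. The determinant therefore has norm at most
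\[
C_1^{eL}\,\|\theta\|^{cL^{1+1/r}} .
\]
This is less than one for large $e$, because $L^{1/r}/e\to\infty$. Being a class of integers, the determinant vanishes. So a non-zero polynomial in the chosen functions vanishes on~$Z'$, and hence lies in~$\mathfrak p$.

The singular locus of $T/\mathfrak p$ is a proper closed subset, so $Z'$ contains a regular point~$P$. Since $\vt\Phi_1$ is a unit, $m_1,m_2,k_1$ are local coordinates on the polydisc. After subtracting their values at~$P$, some $r$ of them form a system of parameters $\tau_1,\dots,\tau_r$ for the completed local ring $\Kb[[\tau_1,\dots,\tau_r]]$ of $T/\mathfrak p$ at~$P$. By the preceding paragraph, $m_1,m_2,k_1,k_2$ are algebraic power series in these parameters. Algebraicity survives setting a variable equal to zero: first divide the relation by the largest possible power of that variable. Set $\tau_2=\dots=\tau_r=0$ and $\tau=\tau_1$.
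\end{proof}

\section{Differentiating the constants}\label{sec:rigid}
We now restrict all functions to the curve of Proposition~\ref{prop:curve}. Let $\cL$ be the algebraic closure of $\Kb((\tau))$, and $\cF\subset\cL$ that of~$\Kb(\tau)$. Thus $m_i,\Phi_i\in\cF$. Let $\partial=\dd/\dd\tau$, and let $D\in\cD$ act on the coefficients of power series. The two derivations extend to~$\cL$, commute, and preserve~$\cF$. Put $\cT=\cF\partial+\cF D$.

Let $f$ be $\hat U$, $\vt\Phi^{\rm osc}$, $\Phi^{\rm tr}$, or a partial derivative of one of these, evaluated at $(m_i,x)$. It is a convergent sum of algebraic functions defined over~$\Qa$, and $D$ is continuous. Hence the chain rule
\begin{equation}\label{eq:chain}
\delta f=\frac{\partial f}{\partial m}\,\delta m_i+\frac{\partial f}{\partial x}\,\delta x\qquad(\delta\in\cT)
\end{equation}
holds. The series $\Phi^{\rm osc}$ also contains $\pi$, $\beta$ and~$\psi$. The logarithmic series shows that $D\beta-D(\me^{\mi\beta})/(\mi\me^{\mi\beta})$ lies in $\Kb$, and likewise for~$\psi$. So for $f=\Phi^{\rm osc}$ and $\delta=D$, formula~\eqref{eq:chain} holds up to a term in $\Kb+\Kb m_i$. For every $\delta\in\cT$ it therefore holds up to a term in~$\cF$.

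\begin{lemma}\label{lem:key}
Let $\delta\in\cT$ satisfy $\delta m_i=0$ and $p=\delta x/x\ne0$. Then
\[
\delta U_i=p\,(x^2+m_i^2-U_i^2),\qquad 2p^2Q_i+\Sch_\delta(p)\in\cF .
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:chain}, $\delta$ acts as $p\vt$ on $U_i$, $\vt\Phi_i$ and $\vt^2\Phi_i$. Also $\ell=p\,\vt\Phi_i$ differs from $\delta\Phi_i\in\cF$ by an element of~$\cF$, so $\ell\in\cF$. We have $\Sch_\delta(\ell)=p^2\Sch_\vt(\vt\Phi_i)+\Sch_\delta(p)$. Hence \eqref{eq:kummer} gives
\[
2p^2Q_i+\Sch_\delta(p)=\Sch_\delta(\ell)+2\chi(\Phi_i)\ell^2\in\cF .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rigid}
For every $D\in\cD$ and $i=1,2$ we have $\partial m_i\,Dx=\partial x\,Dm_i$.
\end{proposition}
\begin{proof}
Suppose that this fails for some $D$ and some index. Let $\cN\subset\cL$ be the algebraic closure of the field generated over $\cF$ by $x$ and all its derivatives under $\partial$ and~$D$.

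\medskip\noindent\emph{Step 1: $\cN$ has finite transcendence degree over $\Kb$.}

First assume that $\partial m_1\,Dm_2\ne\partial m_2\,Dm_1$. Then $\cT$ has a basis $\delta_1,\delta_2$ with $\delta_im_i=0$ and $\delta_1m_2=\delta_2m_1=1$. The bracket $[\delta_1,\delta_2]$ lies in $\cT$ and kills $m_1,m_2$, so it is zero. For each $i$, either $\delta_ix=0$, or Lemma~\ref{lem:key} shows that $\cF(x,p,\delta_ip,U_i)$ is $\delta_i$-stable, where $p=\delta_ix/x$. In both cases $x$ satisfies an algebraic differential equation over $\cF$ with respect to~$\delta_i$. So there is $e$ such that $\delta_i^{e+1}x\in\cF(x,\dots,\delta_i^ex)$ for $i=1,2$. The field generated over $\cF$ by the $\delta_1^a\delta_2^bx$ with $a,b\le e$ is then stable under $\delta_1$ and~$\delta_2$. This proves the claim in this case.

Otherwise some non-zero $\delta\in\cT$ kills both $m_1$ and~$m_2$. By our assumption, $p=\delta x/x\ne0$. Write $\sigma_i=\sqrt{x^2+m_i^2}$. Taking divided differences with respect to $\sigma$ in~\eqref{eq:Uhat}, we get at $\tau=0$
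\[
U_1-U_2=(\sigma_1-\sigma_2)(1+c),\qquad Q_1-Q_2=(\sigma_2^2-\sigma_1^2)(1+c'),\qquad\|c\|,\|c'\|<1 .
\]
Here $\sigma_2^2-\sigma_1^2=m_2^2-m_1^2\ne0$, so $U_1\ne U_2$ and $Q_1\ne Q_2$. By Lemma~\ref{lem:key}, $p^2(Q_1-Q_2)\in\cF$. Multiplying $\delta$ by an element of~$\cF$, we may assume that this quantity equals one.

We apply Lemma~\ref{lem:recover} to the derivation $p^{-1}\delta$. Its hypothesis on $m_2$ holds by~\eqref{eq:m2}. If $m_1\in\frac12+\Zb$, then $U_1$ is the unique solution $x+\cdots$ of~\eqref{eq:ric} in $\Qb((1/x))$. It is rational, since it comes from an elementary solution of the modified Bessel equation. The remaining hypothesis is Lemma~\ref{lem:key}. We conclude that $x\in\cF$, so $\cN=\cF$.

\medskip\noindent\emph{Step 2: the contradiction.}

Let $m=m_i$ satisfy $\partial m\,Dx\ne\partial x\,Dm$. Then $m$ is transcendental over~$\Qb$. Lemma~\ref{lem:key} with $\delta=(\partial m)D-(Dm)\partial$ gives $Q_i\in\cN$, and hence $U_i\in\cN$. Some $\cN$-linear combination of $\partial$ and $D$ sends $m$ to $1$ and $x$ to~$0$. By~\eqref{eq:chain}, all the elements $Y_j=\partial_m^j\hat U(m,x)$ therefore lie in~$\cN$. They satisfy~\eqref{eq:system} for the derivation $\vt=(x/\delta x)\,\delta$.

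If $\partial m=0$, then $m\in\Kb$ and $\vt$ is a multiple of~$\partial$. Lemma~\ref{lem:hyper} with $C=\Kb$ contradicts Step~1.

Suppose that $\partial m\ne0$. By Step~1, each of $m,x,Y_0$ satisfies an algebraic differential equation over $\Kb$ with respect to~$\partial$. These equations have finitely many coefficients, all killed by~$\partial$. Hence the field $E$ generated over $\Qb$ by $m,x,Y_0$ and their $\partial$-derivatives has finite transcendence degree over~$\Qb$. By~\eqref{eq:chain},
\[
\partial Y_j=Y_{j+1}\,\partial m+\vt Y_j\,\frac{\partial x}{x},
\]
and $\vt Y_j$ is a polynomial in $m,x,Y_0,\dots,Y_j$. By induction all $Y_j$ lie in~$E$. This contradicts Lemma~\ref{lem:hyper} with $C=\Qb(m)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We need two arithmetic facts.

\begin{theorem}[Baker {\cite[Theorems 2.2 and 3.1]{baker}}]\label{thm:baker}
Fix logarithms $\lambda_1,\dots,\lambda_r$ of non-zero algebraic numbers, and an integer~$e$. There is $C$ such that
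\[
|b_0+b_1\lambda_1+\dots+b_r\lambda_r|>H^{-C}
\]
for all algebraic numbers $b_0\ne0,b_1,\dots,b_r$ of degree at most $e$ and height at most~$H$, where $H\ge2$.
\end{theorem}

\begin{lemma}\label{lem:airy}
At most one zero of $\Ai$ is algebraic.
\end{lemma}
\begin{proof}
Suppose that $-a_1\ne-a_2$ are algebraic zeros, and put $t_i=\frac23a_i^{3/2}>0$. Consider the $E$-functions $f_\pm(t)=\Gamma(1\pm\frac13)(t/2)^{\mp1/3}J_{\pm1/3}(t)$. The eight functions $f_\pm(t_iu)$, $f_\pm'(t_iu)$ of $u$ satisfy a linear system over $\Qa(u)$ which is regular at $u=1$. Since $t_1^2\ne t_2^2$, they have transcendence degree six over $\Cb(u)$ \cite{siegel,kolchin}. By Shidlovskii's theorem~\cite{shid}, their values at $u=1$ have transcendence degree six over~$\Qb$. The two Wronskian identities express two of the derivatives through the other six values. So the four numbers $f_\pm(t_i)$ are algebraically independent.

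On the other hand, $\Ai(-a_i)=\frac13\sqrt{a_i}\,(J_{1/3}+J_{-1/3})(t_i)=0$. This gives $t_1^{2/3}f_+(t_1)/f_-(t_1)=t_2^{2/3}f_+(t_2)/f_-(t_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue with the curve of Proposition~\ref{prop:curve}. If $\partial x=0$, then $D_0x\ne0$ by (D2), and Proposition~\ref{prop:rigid} makes the curve constant. So $\partial x\ne0$. If $\partial m_2=0$, the same proposition gives $D_0m_2=0$, contrary to \eqref{eq:m2} and~(D2). So $\partial m_2\ne0$. By Proposition~\ref{prop:rigid}, each of the derivations
\[
\delta_D=D-\frac{Dm_2}{\partial m_2}\,\partial\qquad(D\in\cD)
\]
kills $m_1$, $m_2$ and~$x$. On $\Kb$ it agrees with~$D$.

\medskip\noindent\emph{Case 1: both indices are transitional.}
By~\eqref{eq:chain}, $Da_i=\delta_D\Phi_i=0$ for all~$D$. So $a_i\in\Qa$ by~(D1). The zeros $a_{i,n}$ converge to~$a_i$, so $\Ai(-a_i)=0$. At $\tau=0$ we have
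\[
a_1-a_2=\Phi_1-\Phi_2=h\,(m_2-m_1)(2^{1/3}+c),\qquad\|c\|<1,
\]
so $a_1\ne a_2$. This contradicts Lemma~\ref{lem:airy}.

\medskip\noindent\emph{Case 2: some index $i$ is oscillatory.}
Write $m=m_i$ and $\xi=m/x$. Proposition~\ref{prop:rigid} gives $D\xi\cdot D_0x=D_0\xi\cdot Dx$ in $\Kb[[\tau]]$. At $\tau=0$ we have $\|\xi\|\le1<\|x\|$. So (D1) and (D2) give $\|D\xi(0)\|\le\|D_0\xi(0)\|<1$ for all~$D$. By (D3) there is $\xi_0\in\Qa$ with $\|\xi(0)-\xi_0\|<1$. Necessarily $\xi_0\in[0,1]$.

Let $\beta_0$ and $\psi_0$ be the values of $\beta$ and $\psi$ at $m/x=\xi_0$. Then $\me^{\mi\beta_0}$ and $\me^{\mi\psi_0}$ are algebraic. Since $\beta$ and $\psi$ are H\"older continuous in $m/x$, the differences $\beta-\beta_0$ and $\psi-\psi_0$ have norm less than one at $\tau=0$. They are therefore given by the logarithmic series in $\me^{\mi(\beta-\beta_0)}-1$ and $\me^{\mi(\psi-\psi_0)}-1$. Hence
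\[
\Psi:=\Phi_i+m\beta_0+\psi_0+\frac{3\pi}4=s-m(\beta-\beta_0)-(\psi-\psi_0)+\sum_{j\ge1}R_j\kappa^{-j}
\]
is a convergent sum of algebraic functions of $(m,x)$ defined over~$\Qa$. It obeys~\eqref{eq:chain} exactly, so $\delta_D\Psi=0$ for all~$D$.

Now $\Psi\in\cF$ is algebraic over $\Kb(m_2)$. Every $\delta_D$ kills the coefficients of its monic minimal polynomial, so these lie in $\Qa(m_2)$ by~(D1). Thus $G(m_2,\Psi)=0$ for a non-zero polynomial $G$ with integer coefficients.

We evaluate at $\tau=0$, which is a point of~$Z$. There $\Psi$ is the class of
\[
\Psi_n=\pi\bigl(k_n+\tfrac34\bigr)+m_{i,n}\beta_0+\psi_0 ,
\]
with integers $k_n=O(X_n)$. We have $k_n\to+\infty$, because $s-m\beta\ge\kappa/3$ and the index is oscillatory. So $\Psi_n\to+\infty$. For each $N$ we have $|G(m_{2,n},\Psi_n)|\le X_n^{-N}$ for almost all~$n$. Since $m_{2,n}\to\infty$ in $\frac1q\Zb$, a fixed multiple of $G(m_{2,n},\cdot)$ is, for almost all~$n$, a non-zero integer polynomial of bounded degree and of height $X_n^{O(1)}$. Let $b_n$ be its root nearest to~$\Psi_n$. Then for each $N$,
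\[
b_n\ne0\quad\text{and}\quad|\Psi_n-b_n|\le X_n^{-N}\qquad\text{for almost all }n .
\]
But $\Psi_n-b_n$ is a linear form in the fixed logarithms $\mi\pi,\mi\beta_0,\mi\psi_0$. Its coefficients have bounded degree and height $X_n^{O(1)}$, and its constant term is non-zero. For large $N$ this contradicts Theorem~\ref{thm:baker}.
\end{proof}

\end{document}
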